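# Reversible Boolean Networks: Phase Transitions in Average and Typical Cycle Lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time-reversible networks of Coppersmith, Kadanoff and Zhang, in which each of $N$ Boolean variables is driven by a random function of $K$ inputs. Their simulations suggested a transition between $K=1.4$ and $K=1.7$ at which the average orbit length grows as a power of $N$.

We prove that the average has its transition at exactly $K=1$. It is at most of order $(\ln N)^{3/2}$ for $K\le1$, and exponential in $N$ for every $1<K\le2$. Its growth rate jumps at $K=1$ from $0$ to $\ln2-\frac12$. The cause is rare subnetworks that act as counters.

Typical orbits behave differently. Their length is of order $\ln N$ for all $0<K<3/2$, and at least of order $(\ln N/\ln\ln N)^2$ for all $K\ge2$. They therefore undergo a separate transition, between $3/2$ and $2$.

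*Keywords:* Random Boolean networks; Time-reversible networks; Cycle lengths; Phase transitions

## 1 Introduction

### 1.1 Review of cycle lengths in Boolean networks

A Kauffman net [1] consists of $N$ Boolean variables, or spins, each updated by a fixed random function of $K$ spins. Every trajectory ends in a cycle, and a basic problem is to find how its length grows with $N$. These dissipative nets are best understood in the critical case with one input per spin. There the mean number of attractors is $(2/\sqrt e)^{N+o(N)}$ [2], and the mean attractor length is superpolynomial [3] and far above the typical length [4].

Coppersmith, Kadanoff and Zhang [5] introduced a reversible version, using Fredkin's two-time-slice construction [6]. They solved the case $K=0$ and treated $K=N$ in a random hopping approximation. From simulations of small systems they proposed that cycle lengths grow logarithmically for $K<1.4$, as a power of $N$ between $1.4$ and $1.7$, and exponentially above $1.7$. They noted that their data did not prove a transition.

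Their second paper [7] analyzed chains and rings of spins. It placed a transition in the spreading of perturbations between $1.5$ and $2$, numerically near $1.65$. The model is reviewed in [8], and its one-input case is taken further in [9]. We know of no earlier proof of the growth law for cycle lengths at any fixed $K>1$.

### 1.2 Definition of the model

Write each spin as $(-1)^{x^j}$, with $x^j\in\mathbb F_2$. The dynamics of [5] is
$$x^j(t+1)+x^j(t-1)=f_j(x(t)).\tag{1}$$

The spins are set up independently. A spin has $\lfloor K\rfloor+1$ inputs with probability $K-\lfloor K\rfloor$, and $\lfloor K\rfloor$ inputs otherwise. Its inputs are distinct and are chosen uniformly from all $N$ spins. The function $f_j$ is a uniformly random Boolean function of them. The initial state $(x(-1),x(0))$ is uniformly random.

Let $L$ be the length of the cycle through the initial state. Then $\Pr(L>l)$ is the survival probability $S(l)$ of [5]. By the average cycle length we mean $\langle L\rangle=\sum_{l\ge0}S(l)$.

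Throughout, $K$ is fixed and $N\to\infty$. The letters $c,C$ denote positive constants that may depend on $K$. "With high probability" means with probability tending to one.

### 1.3 Questions to be answered

The first question is where the average becomes exponential. Let $\gamma_-(K)$ and $\gamma_+(K)$ be the lower and upper limits of $N^{-1}\ln\langle L\rangle$. Put
$$\Gamma(v)=\ln v-1+1/v ,$$
which is positive for $v>1$.

**Theorem 1.**

(a) *If $0<K<1$, then $c\ln N\le\langle L\rangle\le C\ln N$. If $K=1$, then $c\ln N\le\langle L\rangle\le C(\ln N)^{3/2}$.*

(b) *If $1<K<2$, then $\gamma_-(K)\ge\Gamma(3-K)>0$. Also $\gamma_-(2)\ge\frac{31}{32}\Gamma(\frac{35}{32})>0$.*

(c) *As $K$ decreases to $1$, both $\gamma_-(K)$ and $\gamma_+(K)$ tend to $\ln2-\frac12$.*

Thus there is no $K\le2$ at which the average grows as a positive power of $N$. The second question is whether typical cycles have a transition as well.

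**Theorem 2.**

(a) *If $0<K<3/2$, then for each $\epsilon>0$ there is $C_\epsilon$ such that, for all large $N$,*
$$\Pr(c\ln N\le L\le C_\epsilon\ln N)\ge1-\epsilon .$$

(b) *If $K\ge2$, then $L\ge c\,(\ln N/\ln\ln N)^2$ with high probability.*

Part (a) proves the logarithmic law proposed in [5] and extends it into the proposed power-law window.

### 1.4 Outline

Section 2 describes the local structures that we need. Section 3 treats $K\le1$ and the limit $K\downarrow1$. Section 4 treats intermediate $K$ and completes both theorems. The appendices prove the technical lemmas.

## 2 Local structures

An input of spin $j$ is *essential* if $f_j$ really depends on it. We draw an arc to $j$ from each essential input, and call a directed cycle of arcs a *loop*. A set $A$ of spins is *closed* if it contains the essential inputs of all its members. A closed set evolves on its own, with a period that divides $L$ and is at most $4^{|A|}$.

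Let $E$ be the time shift and $D=E+E^{-1}$. Equation (1) then reads $Dx^j=f_j$. The operator $D$ annihilates constants.

### 2.1 Linkages

Spin $j$ is a *link from* $i$ if $f_j$ equals $x^i$ or $x^i+1$. For given $i,j$ this has probability $w/N$, where $0<w\le\frac12$ for all $K>0$. Counting functions gives
$$w=K/2\quad(K\le1),\qquad w=(3-K)/4\quad(1\le K\le2).$$

As in [7], a *linkage* is a sequence of $n$ spins in which each, except the head, is a link from the one before. Let $z(t)$ be the value of the head's function and $y(t)$ the value of the last spin. Then
$$D^ny=z.\tag{2}$$

**Lemma 1.** *For every $K>0$, $L\ge c\ln N$ with high probability.*

*Proof.* Suppose a linkage has $z\equiv1$. By (2), $(E+1)^{2n}y=1$. So the minimal polynomial of $y$ is $(E+1)^{2n+1}$, and $L>2n$.

Let $X$ count such linkages with $n=\lfloor\ln N/(2\ln(1/w))\rfloor$ spins. Then $\langle X\rangle\ge cNw^n\ge c\sqrt N$. Two of them that meet share an initial segment and are otherwise disjoint. A given segment has at most one such continuation on average. Hence $\operatorname{Var}X\le n\langle X\rangle$, and Chebyshev's inequality gives $X>0$ with high probability. ∎

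### 2.2 Spins downstream of the loops

One dangling spin multiplies a period by at most four [7]. For many dangling spins we need a sharper bound.

**Lemma 2.** *Let $A$ be a closed set that contains all loops and has period $P$. For $j\notin A$, let $\tau_j$ count the directed paths that end at $j$ and avoid $A$, including the trivial path. Put $\tau=\max(1,\max_j\tau_j)$. Then $L\le4P\tau$.*

*Proof.* Put $\Delta=E^{2P}+1$, and write $\deg x\le k$ if $\Delta^{k+1}x=0$. Spins in $A$ have degree at most $0$. The identity
$$\Delta(xy)=x\,\Delta y+y\,\Delta x+\Delta x\,\Delta y$$
gives $\deg(xy)\le\deg x+\deg y$. Each $f_j$ is a multilinear polynomial in its essential inputs, so its degree is at most the sum of theirs. Since $D$ divides $\Delta$, we have $\deg x^j\le\deg f_j+1$.

There are no loops outside $A$, so induction gives $\deg x^j\le\tau_j$. Choose $k$ with $\tau<2^k\le2\tau$. Then $\Delta^{2^k}=E^{2^{k+1}P}+1$ annihilates every spin. ∎

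### 2.3 A linkage as a memory

Let $n\ge4$ be a power of two and put $m=2n$. Equation (2) becomes
$$y(t+n)=y(t-n)+z(t).$$
The linkage therefore works like the delay-line memory of an early computer. When $z=0$, the output has period $m$.

Define the *cells* $Y_0,\dots,Y_{m-1}$ to be the outputs $y(0),\dots,y(m-1)$ that the initial state would produce with $z=0$. The output determines the motion of the whole linkage, by repeated use of (1). Hence the $4^n$ states of the linkage correspond bijectively to the $2^m$ cell contents. A pulse $z(s)=1$ flips the output at times $s+n,s+n+m,\dots$, so it flips cell $s+n\bmod m$.

In particular, a linkage whose head has the zero function can emit any prescribed sequence of period $m$. We call it a *clock*.

A *module* is a linkage of $n$ spins together with three control spins $a,b,e$. It is driven by three signals $\chi_1,\chi_2,\chi_3$ according to
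$$Da=\chi_1y,\qquad Db=\chi_2a,\qquad De=by,\qquad z=\chi_3e.\tag{3}$$
Each right side is an AND of two spins. This is why the construction needs $K>1$.

**Lemma 3.** *Let $i,j,k$ be cell indices with $i\equiv j\not\equiv k\pmod2$, and let the control spins start at zero. Signals depending only on $i,j,k$ can be chosen so that, after $8m$ steps, the control spins are again zero and the only change in the cells is*
$$Y_k\to Y_k+Y_iY_j.\tag{4}$$

*Proof.* Let $s\in[3m,4m)$ satisfy $s+n\equiv k\pmod m$. Set $\chi_1=1$ at times $i$ and $i+6m$. Set $\chi_2=1$ at times $j+2m\pm1$ and $j+4m\pm1$. Set $\chi_3=1$ at time $s$. All other values are zero.

Only cell $k$ can change, so $Y_i$ and $Y_j$ stay fixed. The solution of (3) is as follows, with all unlisted values zero:

- $a(t)=Y_i$ for $i<t<i+6m$ with $t\not\equiv i\pmod 2$;
- $b(t)=Y_i$ for $t=j+2m$ and $t=j+4m$;
- $e(t)=Y_iY_j$ for $j+2m<t<j+4m$ with $t\not\equiv j\pmod 2$.

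Since $n$ is even, $s\equiv k\not\equiv j\pmod2$. Hence $z(s)=Y_iY_j$, which gives (4). ∎

The gates (4) suffice for counting, as Appendix B shows.

**Lemma 4.** *Divide the cells into an $h$-bit label $r$, a $q$-bit counter $X$, and three work cells, where $h\le q$. There is a fixed program of $O(m^3)$ gates (4) with the following action. If $r\ge1$ and two specified work cells hold $0$ and $1$, it changes only $X$, and it permutes the values $r\le X<2^q$ in a single cycle.*

## 3 Limiting cases

### 3.1 $K\le1$

Here the loops are disjoint rings of links, and their union $A$ is closed. Appendix A proves the following bound.

**Lemma 5.** *There are integers $1\le\pi_\ell\le\ell2^\ell$ such that the period of a ring of $\ell$ links divides $3\pi_\ell$, and*
$$\sum_{\ell\le N}\frac{\pi_\ell}{\ell2^\ell}\le\tfrac12\ln\ln N+O(1).$$

Call a set of disjoint rings with distinct lengths a *family*. Some family present in the network contains every ring length that occurs. So Lemma 2 gives
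$$L\le12\,\tau\sum_{\mathcal F\ \rm present}\ \prod_{\ell\in\mathcal F}\pi_\ell ,$$
where the product runs over the lengths in $\mathcal F$. The expected number of families with a given set of lengths is at most $\prod(K/2)^\ell/\ell$.

Given that a particular family is present, the other spins keep their original law. The expected number of paths with $h+1$ spins that avoid the family is at most $N2^{-h}$. Since no spin has two inputs, the conditional mean of $\tau$ is at most $\log_2N+3$. Therefore
$$\langle L\rangle\le12(\log_2N+3)\prod_{\ell\le N}\Bigl(1+\frac{\pi_\ell K^\ell}{\ell2^\ell}\Bigr).$$

The product is bounded for $K<1$ and is $O(\sqrt{\ln N})$ for $K=1$. With Lemma 1, this proves Theorem 1(a).

### 3.2 $K$ just above $1$

Let $K=1+p$ with $0<p<1$. Let $B$ be the set of spins with two inputs, and let $A_0$ consist of $B$ and its inputs. Put $s=|A_0|\le3|B|$. Let $A$ be the smallest closed set containing $A_0$ and all loops. Spins outside $A$ have one input, so $\tau\le N$ and $L\le4N4^{|A|}$.

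Each spin of $A\setminus A_0$ is the essential input of some spin of $A\setminus B$. These receiving spins are distinct, because each has only one input. Write $(N)_\ell=N!/(N-\ell)!$. Conditioning on $B$ and its inputs, we obtain
$$\Pr(|A\setminus A_0|=\ell)\le\binom N\ell(\ell+s)_\ell\,(2N)^{-\ell}=(N)_\ell\binom{\ell+s}{s}(2N)^{-\ell}.$$

For any $\eta>0$, $\binom{\ell+s}s\le(1+\eta)^\ell(1+1/\eta)^s$. Also
$$\sum_\ell(N)_\ell(v/N)^\ell\le N!\,(v/N)^Ne^{N/v}\le e\sqrt N\,e^{N\Gamma(v)} .$$
At $v=2$ this is, up to polynomial factors, the sum behind the constant $2/\sqrt e$ in [2]. Finally, $\langle u^{|B|}\rangle\le e^{puN}$ for $u\ge1$. Taking $v=2+2\eta$, $u=(4+4/\eta)^3$ and $\eta=p^{1/4}$ gives
$$\gamma_+(1+p)\le\Gamma(2+2p^{1/4})+512\,p^{1/4}.\tag{5}$$

## 4 Intermediate $K$

### 4.1 Exponentially long cycles

Near $K=1$, each link costs a factor of about $\frac12$ in probability. In a ring, each link gains a factor of at most about $2$ in period. In a counter it gains $4$, since both of its bits are used. The following bound makes this precise.

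**Proposition 6.** *For $K>1$ and $0<\theta<1$,*
$$\Pr\bigl(L\ge4^{\theta N-o(N)}\bigr)\ge\exp\Bigl(N\bigl[\theta\ln w-\theta-(1-\theta)\ln(1-\theta)\bigr]-o(N)\Bigr).$$

*Proof.* Let $n$ be the power of two in $[\ln^2N,2\ln^2N)$. Put
$$J=\lfloor\theta N/n\rfloor,\qquad h=\lceil\log_2(N+1)\rceil,\qquad q=2n-h-3 .$$
Pad the program of Lemma 4 with idle steps so that its duration $R$ is a power of two. Then $R=O(n^4)$. Three clocks of $R/2$ spins each can supply signals that repeat this program forever. Let them drive $J$ modules.

**The period.** Start the clocks correctly and the control spins at zero. Give module $r$ the label $r$, the required work cells, and a counter whose leading bit is $1$. For large $N$ we have $2^{q-1}\ge N$, so this counter starts at a value of at least $r$.

After $LR$ steps the program has run $L$ times and the network is back in its initial state. Hence $L$ is divisible by $2^q-r$ for each $1\le r\le J$. With $x=2^q-J$, multiply the standard identity
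$$\sum_{i=0}^{J-1}\frac{(-1)^i}{x+i}\binom{J-1}{i}=\frac{(J-1)!}{x(x+1)\cdots(x+J-1)}$$
by $L$. The left side becomes an integer, and the right side is positive. Therefore
$$L\ge(2^{q-1}/N)^J=4^{\theta N-o(N)}.$$

**The probability.** Fix in advance the indices of the *reserved* spins: the clocks, the control spins, and the two ends of each module's linkage. There are $O(J+R)=O(N/\ln^2N)$ of them. Each has its required function with probability at least $N^{-3}$. By the bijection of Section 2.3, the required initial conditions have probability $2^{-O(R+Jh)}$. Together these requirements cost a factor $e^{-o(N)}$.

The linkages have $\ell=J(n-2)=\theta N+o(N)$ interior spins. These form an ordered list drawn from the other $N_1=N-o(N)$ spins. A given list has the required links with probability $(w/N)^\ell$. Different lists give disjoint events, because the list is recovered by following essential inputs back from the reserved ends.

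The total probability is therefore at least $e^{-o(N)}(N_1)_\ell(w/N)^\ell$. Stirling's formula gives the claim. ∎

### 4.2 Average cycle length for $1<K\le2$

Proposition 6 gives
$$\gamma_-(K)\ge\theta\ln(4w)-\theta-(1-\theta)\ln(1-\theta).$$
For $1<K<2$ we have $4w=3-K>1$. The choice $1-\theta=1/(4w)$ yields $\gamma_-(K)\ge\Gamma(3-K)$. Together with (5), this also proves Theorem 1(c).

At $K=2$ we have $4w=1$, so a few more links are needed. Call a spin *frozen* if its function is zero and its two initial values agree. Such a spin is constant in time. Reveal which unreserved spins are frozen. With high probability there are $N/32+o(N)$ of them, leaving $N'=\frac{31}{32}N+o(N)$ others from which to draw the list.

Now also accept an interior spin that has two essential inputs, its predecessor and a frozen spin, provided the frozen value leaves its function nonconstant. Such a spin acts exactly as a link. Six of the sixteen functions qualify. Given that a spin is not frozen, it is therefore an acceptable successor of a specified spin with probability
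$$\frac{32}{31N}\Bigl(\frac14+2\cdot\frac1{32}\cdot\frac6{16}+o(1)\Bigr)=\frac{35/128+o(1)}{N'}.$$

The lists still give disjoint events, since the predecessor is the only essential input that is not frozen. So the same count applies with $N'$ in place of $N$ and $35/128$ in place of $w$. It gives $\gamma_-(2)\ge\frac{31}{32}\Gamma(\frac{35}{32})$, completing Theorem 1.

### 4.3 Typical cycle length for $K<3/2$

The mean number of essential inputs is $\lambda=K/2$ for $K\le1$, and $\lambda=K-\frac12$ for $1\le K\le2$, as computed in [7]. Here $\lambda<1$. Let $A$ be the set of spins from which a loop can be reached. It is closed.

Each spin of $A$ starts a path of some number $r$ of distinct spins, the last of which has an arc back into the path. A prescribed arc has probability $\lambda/N$. Two prescribed arcs into one spin have probability at most $4/N^2$. Hence
$$\langle|A|\rangle\le\sum_{r\ge1}\lambda^r+\sum_{r\ge2}4r\lambda^{r-2}<\infty .$$
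By Markov's inequality, the period $P\le4^{|A|}$ is bounded in probability.

To bound $\tau$, reveal the spins upstream of a given spin $j$ one at a time. If more than $h$ are found, counting $j$, then the first $h$ have at least $h$ essential inputs in total. By Hoeffding's inequality this has probability at most $e^{-(1-\lambda)^2h/2}$. Take $h=\lceil4\ln N/(1-\lambda)^2\rceil$, which makes this at most $N^{-2}$. The chance that two of the first $2h$ arcs lead to spins already seen is $O(h^4/N^2)$.

So with high probability every upstream graph has at most $h$ spins and is a tree plus at most one arc. In such a graph each spin is joined to $j$ by at most two self-avoiding paths. Thus $\tau\le2h$, and Lemmas 1 and 2 give Theorem 2(a).

### 4.4 Typical cycle length for $K\ge2$

We show that the bulk of the network emits too many different signals for all the dangling chains to share a short period. Let $H$ be the set of the first $\lfloor N/2\rfloor$ spins, and put
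$$T=\Bigl\lfloor\frac{\ln N}{8\ln\lceil K\rceil}\Bigr\rfloor,\qquad r=\Bigl\lfloor\frac{\ln N}{8\ln\ln N}\Bigr\rfloor .$$
Appendix C proves the next two lemmas.

**Lemma 7.** *With high probability, for every nonempty $I\subseteq\{0,\dots,T\}$, at least a fraction $1/(4T)$ of the spins $j\in H$ have $\sum_{t\in I}x^j(t)=1$.*

A *gated chain* consists of spins $u_0,\dots,u_{2i+1}$ obeying
$$Du_0=0,\qquad Du_{2l+1}=\psi_l\,u_{2l},\qquad Du_{2l+2}=u_{2l+1},$$
for given signals $\psi_l$. Fix $M$ and put
$$g_l=(\psi_l(0),\psi_l(2),\dots,\psi_l(2M-2))\in\mathbb F_2^M .$$
The chain is linear in its own spins. The change in $u_{2i+1}(2M-1)$ caused by flipping $u_0(0)$ is a multilinear form $\Phi_i(g_0,\dots,g_i)$.

**Lemma 8.** *Let $V\subseteq\mathbb F_2^M$ be a subspace containing the all-ones vector $\mathbf 1$. If $\Phi_i(g,\dots,g)=0$ for all $g\in V$ and all $i<r$, then $\dim V\le(2M/r)\log_2(M+1)$.*

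**Revealing the bulk.** Reveal the inputs, functions and initial values of the spins in $H$, then those of their inputs, and so on. This determines the trajectories in $H$ for all time. The unrevealed spins form a set $W$ and remain independent with their original law.

The set $W$ contains every spin outside $H$ that is an input to no spin. The mean number of these is asymptotic to $e^{-K}N/2$. By the bounded differences inequality, $|W|\ge e^{-K}N/4$ with high probability. Condition on revealed data for which this bound and the conclusion of Lemma 7 hold.

Let $L_0=c_0(\ln N/\ln\ln N)^2$. Choose $c_0$ so small that $(2M/r)\log_2(M+1)<T/2$ for all $M\le L_0$ when $N$ is large. If $L\le L_0$, then some multiple $M$ of $L$ lies in $(L_0/2,L_0]$, and $2M$ is a period of the orbit. We fix $M$ in this range and bound the probability of that event.

**A large space of signals.** Let $\mu$ be the law of $(x^j(2n)+\beta)_{0\le n<M}$, where $j\in H$ and the bit $\beta$ are uniform. Put $\delta=1/(8TM)$, so that $\delta\ge(\ln N)^{-4}$.

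Start with $V=\mathbb F_2^M$. Whenever $V$ has a hyperplane $V'\ni\mathbf 1$ with $\mu(V\setminus V')<\delta$, replace $V$ by $V'$. This stops after at most $M$ steps, with $\mu(V)>1-1/(8T)$.

Every proper subspace of the final $V$ misses mass at least $\delta$ in $V$. It suffices to check hyperplanes. For those containing $\mathbf1$ this is the stopping rule. The others miss mass $\mu(V)/2$, because $\mu$ is invariant under adding $\mathbf 1$.

Moreover, $V$ projects onto the coordinates $n\le T/2$. Otherwise some nonempty sum of these coordinates would vanish on $V$. It would have an even number of terms, since $\mathbf1\in V$, and so would not depend on $\beta$. By Lemma 7 it would equal $1$ on mass at least $1/(4T)$, a contradiction. Thus $\dim V>T/2$.

By Lemma 8, some $\Phi_i$ with $i<r$ is not identically zero on $V^{i+1}$. Draw its arguments independently from $\mu$, one at a time. At each step, the values in $V$ that make the remaining form vanish identically lie in a proper subspace. Therefore
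$$\Pr(\Phi_i\ne0)\ge\delta^{r}\ge N^{-1/2}.$$

**A chain that fails to return.** Consider gated chains of $2i+2$ spins in $W$, with signals $\psi_l=x^{j_l}+\beta_l$ and $j_l\in H$. Let $X$ count those for which $u_{2i+1}(2M-1)\ne u_{2i+1}(-1)$.

A given list of spins forms a gated chain with probability at least $c(c/N)^{2i+1}$. Given this, the vectors $g_l$ are independent with law $\mu$. If $\Phi_i\neq0$, the chain is counted for exactly one of the two values of $u_0(0)$. Hence $\langle X\rangle\ge N^{1/2-o(1)}$.

Each spin of a chain has at most one essential input in $W$, so two chains that meet share an initial segment. A segment has at most $K^{2r}=N^{o(1)}$ continuations on average. Disjoint chains are independent. It follows that $\operatorname{Var}X\le N^{o(1)}\langle X\rangle$, and so $\Pr(X=0)\le N^{-1/2+o(1)}$.

If $2M$ is a period, then $X=0$. Summing over the at most $L_0$ values of $M$ proves Theorem 2(b).

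## 5 Summary

Reversible Boolean networks have two distinct transitions in cycle length. The average passes from polylogarithmic to exponential growth at $K=1$, where its growth rate jumps by $\ln2-\frac12$. Typical lengths remain logarithmic for all $K<3/2$ and exceed every constant multiple of $\ln N$ for $K\ge2$. For $1<K<3/2$, the average is thus exponential while the typical length is logarithmic. The counters that we use are exponentially rare and require large $N$, so there is no conflict with the numerical data of [5].

Several questions remain open. We have not proved that the average is exponential for $K>2$, or that typical lengths are exponential for any fixed $K$. The typical behavior for $3/2\le K<2$ is also undetermined.

## Appendix A: Periods of rings

We prove Lemma 5 by the usual algebraic method for linear automata [10]. Write $\ell=2^a\ell'$ with $\ell'$ odd. Up to an additive constant, each spin of the ring satisfies
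$$(D^{\ell'}+1)^{2^a}x=0 .$$

The polynomial $(\xi^2+1)^{\ell'}+\xi^{\ell'}$ has simple roots. They are the solutions of $\xi+1/\xi=\zeta$ with $\zeta^{\ell'}=1$. The two roots with $\zeta=1$ have order $3$. Let $\rho_{\ell'}$ be the least common multiple of the orders of the other roots, with $\rho_1=1$. The period then divides $3\pi_\ell$, where $\pi_\ell=2^a\rho_{\ell'}$.

If $\zeta\in\mathbb F_{2^d}$, then $\xi^{2^d}$ solves the same quadratic as $\xi$ and so equals $\xi^{\pm1}$. The order of $\xi$ therefore divides $2^d-1$ or $2^d+1$.

Now let $\ell>1$ be odd, let $d$ be the order of $2$ modulo $\ell$, and let $\varphi$ be Euler's function. There are two cases.

- If $d\le\varphi(\ell)/2$, then $\rho_\ell\le4^d-1<2^{\varphi(\ell)}$.
- Otherwise $2$ is a primitive root and $\ell=q^b$ is a prime power. All $\zeta$ of order $q^i$ are then conjugate, so their roots $\xi$ share one order. Thus $\rho_\ell\le\prod_{i=1}^b(2^{\varphi(q^i)}+1)<2^\ell$.

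It follows that $\pi_\ell\le2^{\ell-1}+1$ for odd primes, and $\pi_\ell\le2^\ell$ for higher odd prime powers. For other odd $\ell>1$ we have $\pi_\ell\le2^{\varphi(\ell)}\le2^{\ell-\sqrt\ell}$. For even $\ell$ we have $\pi_\ell\le\ell2^{\ell/2}$.

In the sum of Lemma 5, the primes contribute at most $\frac12\ln\ln N+O(1)$, by Mertens' theorem. All other terms have a finite total. ∎

## Appendix B: The counting program

We prove Lemma 4. Taking $i=j$ in (4) adds a cell to one of opposite parity. Three such additions swap the two cells, and three such swaps exchange two cells of equal parity. A bounded number of gates therefore performs $Y_k\to Y_k+Y_iY_j$ for any $k\notin\{i,j\}$. The work cell holding $1$ supplies negation.

Next we add a product of $s\ge3$ cells to $Y_k$, by the construction of Barenco et al. [11]. Split the product as $UU'$, with $\lceil s/2\rceil$ factors in $U$, and let $Y_*$ be any uninvolved cell. Perform the pair of operations
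$$Y_k\to Y_k+Y_*U',\qquad Y_*\to Y_*+U$$
twice. This adds $UU'$ to $Y_k$ and restores $Y_*$.

Each of the four operations has at most $1+\lceil(s-1)/2\rceil$ factors, and each again has an uninvolved cell. The recursion therefore uses $O(s^2)$ gates. The third work cell serves as $Y_*$ at the top level.

The program has two parts.

1. Replace $X$ by $X+1\bmod 2^q$. To do so, go from the top bit down, adding to each bit the product of all lower bits.
2. Exchange the values $0$ and $r$ of $X$. To do so, add the indicators of $X=0$ and $X=r$ to the work cell holding $0$. Next add this cell times $r$ to $X$, bit by bit. Then add the two indicators again, which clears the work cell.

Each indicator is a product of $q$ cells after temporary negations and additions of label bits. The total is $O(m^3)$ gates. The program sends $r\to r+1\to\cdots\to2^q-1\to r$. ∎

## Appendix C: Signals and gated chains

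**Proof of Lemma 7.** Consider first the infinite random tree of inputs of a root spin. Let $q_t$ be the probability that the root's value at time $t$ changes when the time-zero values of all spins at depth $t$ are resampled. Earlier values of the root do not change.

We have $q_0=\frac12$. The input subtrees are independent, and there are at least two of them. If any input changes, the random function changes with probability $\frac12$. This gives the recursion of Derrida and Pomeau [12] as an inequality:
$$q_{t+1}\ge\tfrac12\bigl(1-(1-q_t)^2\bigr).$$
By induction, $q_t\ge1/(t+2)$.

Take $t=\max I$. Resampling changes the sum over $I$ with probability $q_t$ and preserves its law. So this sum equals $1$ with probability at least $q_t/2\ge1/(2T+4)$.

In the network, the depth-$T$ input neighborhoods of two given spins can be coupled with independent trees, except with probability $O(\lceil K\rceil^{2T}/N)=O(N^{-3/4})$. The fraction in Lemma 7 therefore has mean at least $1/(2T+4)-O(N^{-3/4})$ and variance $O(N^{-3/4})$. Chebyshev's inequality and a union bound over the at most $2N^{1/8}$ sets $I$ finish the proof. ∎

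**Proof of Lemma 8.** Take an unbounded gated chain with every $g_l$ equal to $g=(g(0),\dots,g(M-1))$. Let the coefficients of $\xi^i$ in $U_n$ and $U'_n$ be the changes in $u_{2i}(2n)$ and $u_{2i+1}(2n-1)$ caused by flipping $u_0(0)$. Then $(U_0,U'_0)=(1,0)$, and
$$U'_{n+1}=U'_n+g(n)U_n,\qquad U_{n+1}=U_n+\xi U'_{n+1}.$$
The hypothesis says that $\xi^r$ divides $U'_M$.

Step $n$ applies the matrix $G_{g(n)}$, where
$$G_0=\begin{pmatrix}1&\xi\\0&1\end{pmatrix},\qquad G_1=\begin{pmatrix}1+\xi&\xi\\1&1\end{pmatrix}.$$
These satisfy $G_0^2=1$ and $G_0G_1G_0=G_1^{-1}$.

Let $s_n\in\{0,1\}$ be the parity of the number of zeros among $g(0),\dots,g(n-1)$. Let $|s|$ be the number of ones in $s=(s_0,\dots,s_{M-1})$. By induction on the number of steps, the product of the $M$ matrices is $G_0^{s_M}G_1^\nu$, where
$$\nu=\sum_{n:\,g(n)=1}(-1)^{s_n}=M-2|s|-s_M .$$
The second equality holds because the signs $(-1)^{s_n}$ at the zeros of $g$ alternate and sum to $s_M$.

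Left multiplication by $G_0$ does not change the second row. So $U'_M$ equals $p_\nu$, the lower left entry of $G_1^\nu$.

Since $G_1^2=\xi G_1+1$, each power $G_1^\nu$ is $p_\nu G_1$ plus a scalar. Its trace is therefore $\xi p_\nu$, and squaring gives $p_{2\nu}=\xi p_\nu^2$. For odd $\nu$, $p_\nu$ has constant term $1$. Hence, if $2^a$ exactly divides $\nu\neq0$, then $\xi^{2^a-1}$ exactly divides $p_\nu$.

Let $Q$ be the least power of two exceeding $r$. We conclude that $Q$ divides $\nu$ for every $g\in V$. The choice $g=\mathbf1$ shows that $Q$ divides $M$. So for every $g\in V$ we have $s_M=0$, and $Q/2$ divides $|s|$.

The map $g+\mathbf1\mapsto s$ is linear, and it is injective on $V$ because $s_M=0$. Its image is a linear code of dimension $\dim V$ with at most $k=\lfloor2M/r\rfloor$ distinct nonzero distances.

That divisibility limits the dimension of a code is known from Ward [13]; here Delsarte's simpler bound [14] suffices. For each codeword $v$, form the real polynomial $\prod_d(\operatorname{dist}(\cdot,v)-d)$ on $\{0,1\}^M$, with $d$ running over the nonzero distances. It has degree at most $k$, is nonzero at $v$, and vanishes at every other codeword. These polynomials are linearly independent, so
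$$|V|\le\sum_{i\le k}\binom Mi\le(M+1)^k .\qquad∎$$
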